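# Analytic bounds on the scalar glueball mass and on the glue content of $f_0(1500)$ and $f_0(1710)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the nonlinear chiral Lagrangian in which a quark-antiquark nonet, a four-quark nonet and a glueball mix to form five isosinglet scalars below 2 GeV. A Monte Carlo analysis of this model by Fariborz, Azizi and Asrar placed most of the glue in $f_0(1500)$ and $f_0(1710)$ without deciding between them. It favored a glueball mass of 1.55–1.61 GeV, or $1.58\pm0.18$ GeV with a theoretical error. We derive an inequality between the glueball mass, the glue content of $f_0(1500)$ and its $\pi\pi$ and $K\bar K$ couplings that holds on the entire 14-dimensional parameter space. At every point that reproduces the target masses of that analysis and the two $f_0(1500)$ widths, the glueball mass is below 1.524 GeV, which excludes the favored band. An explicit solution comes within 13 MeV of this bound. At every such point $f_0(1710)$ holds less than half of the glue, and $f_0(1500)$ has the larger share whenever the two together hold at least 79%. If in addition the $f_0(1370)$ and $f_0(1710)$ widths are used and the two light isosinglets hold at most 1% of the glue, then $f_0(1500)$ holds more than half of it and $1.43<m_G<1.53$ GeV. The bounds are statements about the model, and we examine how they depend on the inputs.

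## I. INTRODUCTION

The lightest scalar glueball has still not been identified, mainly because it mixes with mesons of the same quantum numbers [1]. Quenched lattice QCD gives it a mass of 1730(50)(80) MeV [2]. A recent one-flavor calculation at a single lattice spacing finds strong mixing with $s\bar s$ and estimates an unmixed mass of 1.578(64) GeV [3]. Among three-state mixing schemes, some favor $f_0(1500)$ as the main carrier of glue [4] and others favor $f_0(1710)$ [5, 6]. The glue has also been distributed over heavier states [7].

The scalars below 1 GeV are probably largely four-quark states [8] and can take part in the mixing. Black, Fariborz and Schechter [9] described the $I=1/2,1$ scalars by two mixed nonets. Fariborz [10, 11] added a glueball, and fits to the mass spectrum gave $m_G=1.47$–$1.64$ GeV [10].

The most complete study of this model is that of Fariborz, Azizi and Asrar [12], who sampled all 14 isosinglet parameters against masses and widths. On average, more than 75% of the glue went to $f_0(1500)$ and $f_0(1710)$. Most samples preferred $f_0(1500)$, but the authors did not regard this as conclusive. A recent study in the generalized linear sigma model also leaves the scalar glue content uncertain [13].

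The acceptance criterion of Ref. [12] limits only a sum of relative errors, so individual masses can drift far from their targets. In the first global set the three heavy masses average 1.50, 1.80 and 2.83 GeV. After a cut on the heaviest mass they average 1.48, 1.64 and 1.77 GeV. The targets are 1.312, 1.502 and 1.727 GeV. Here we ask what the model implies when the target masses are actually reproduced.

Analytic constraints are known for more restricted mass matrices. Burakovsky and Page [14] and Majewski [15] obtained mass formulas and ordering rules for one nonet and a glueball. Gerasimov [16] found $1.47\le m_G\le1.51$ GeV for a five-state linear mass matrix with three unknown entries, neglecting the glueball coupling to four-quark states. These works, like Ref. [5], use the fact that a glueball does not mix directly with a flavor octet. So do we, together with standard inertia arguments for symmetric matrices [17]. The new step is to combine these with a measured decay amplitude so that all the remaining parameters drop out.

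Section II reviews the model and Sec. III derives the basic inequality. Section IV gives the results and Sec. V their sensitivity to the inputs. Section VI discusses the glueball and Sec. VII summarizes. No fit or simulation is used: all numbers are evaluations of the formulas shown. Units are powers of GeV unless stated otherwise.

## II. BRIEF REVIEW OF THE MODEL

Let $N$ be the four-quark nonet, $N'$ the quark-antiquark nonet, $G$ the glueball and $\phi$ the pseudoscalar nonet. With ${\cal M}={\rm diag}(1,1,m_s/\hat m)$, the Lagrangian of Ref. [12] is

$$
\begin{aligned}
-{\cal L}_{\rm mass}={}&\big[a\,{\rm Tr}(NN)+b\,{\rm Tr}(NN{\cal M})+c\,({\rm Tr}N)^2+d\,{\rm Tr}N\,{\rm Tr}(N{\cal M})+\text{primed}\big]\\
&+\gamma\,{\rm Tr}(NN')+\rho\,{\rm Tr}N\,{\rm Tr}N'+G\,(e\,{\rm Tr}N+f\,{\rm Tr}N')+\tfrac12m_G^2G^2,\\
{\cal L}_{\rm int}={}&\big[A\,\epsilon^{abc}\epsilon_{def}N^d_a\partial_\mu\phi^e_b\partial_\mu\phi^f_c+C\,{\rm Tr}(N\partial_\mu\phi){\rm Tr}(\partial_\mu\phi)+\text{primed}\big]\\
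&+(B\,{\rm Tr}N+B'{\rm Tr}N'+EG)\,{\rm Tr}(\partial_\mu\phi\partial_\mu\phi)+(D\,{\rm Tr}N+D'{\rm Tr}N'+FG)({\rm Tr}\,\partial_\mu\phi)^2 .
\end{aligned}\tag{1}
$$

The $I=1/2,1$ sector fixes the bare masses, the mixing and the couplings [9]:

$$
\begin{gathered}
m[a_0]=m[a_0']=1.24,\qquad m[K_0]=1.06,\qquad m[K_0']=1.31,\qquad \gamma=0.58,\\
A=1.19\pm0.16,\qquad A'=-3.37\pm0.16 .
\end{gathered}\tag{2}
$$

We use the central values until Sec. V. The 14 free parameters are $c,d,c',d',m_G,\rho,e,f$ and $B,D,B',D',E,F$.

All our bounds also hold if the SU(3) breaking terms ${\rm Tr}N\,{\rm Tr}(N'{\cal M})$ and ${\rm Tr}N'\,{\rm Tr}(N{\cal M})$ are added with arbitrary coefficients. We call this the extended model.

The index $i=1,\dots,5$ labels $f_0(500)$, $f_0(980)$, $f_0(1370)$, $f_0(1500)$ and $f_0(1710)$. These are the orthonormal eigenvectors $e_i$ of the isosinglet mass squared matrix ${\bf M}^2$, with eigenvalues $\lambda_i=m_i^2$ in ascending order. Their couplings are defined by

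$$
-{\cal L}_{\rm int}\supset\tfrac1{\sqrt2}f_i\left(\gamma^i_{\pi\pi}\,\partial_\mu\pi\cdot\partial_\mu\pi+\gamma^i_{KK}\,\partial_\mu\bar K\partial_\mu K\right).
$$

With $q_\pi,q_K$ the decay momenta, the widths are

$$
\Gamma^i_{\pi\pi}=\frac{3q_\pi(m_i^2-2m_\pi^2)^2}{32\pi m_i^2}(\gamma^i_{\pi\pi})^2,\qquad
\Gamma^i_{KK}=\frac{q_K(m_i^2-2m_K^2)^2}{32\pi m_i^2}(\gamma^i_{KK})^2 .\tag{3}
$$

## III. STRATEGY FOR ELIMINATING THE MODEL PARAMETERS

### A. Octet sum rules

Let $F_8$ and $F_8'$ be the components of $N$ and $N'$ along ${\rm diag}(1,1,-2)/\sqrt6$. Every term containing ${\rm Tr}N$ or ${\rm Tr}N'$ vanishes on the space spanned by $F_8$, $F_8'$ and $G$. On this space $G$ is therefore unmixed, and the octet block is

$$
\begin{pmatrix}o&\gamma\\ \gamma&o'\end{pmatrix},\qquad
o=\frac{4m^2[K_0]-m^2[a_0]}3=0.9856,\qquad o'=\frac{4m^2[K_0']-m^2[a_0']}3=1.7756 .
$$

Its eigenvectors are a light octet $L=\cos\psi\,F_8-\sin\psi\,F_8'$ and a heavy octet $H=\sin\psi\,F_8+\cos\psi\,F_8'$, with $\cos\psi=0.8840$ and $\sin\psi=0.4675$. The $(L,H,G)$ block of ${\bf M}^2$ is thus

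$$
\Omega={\rm diag}(\omega_L,\omega_H,m_G^2),\qquad \omega_L=0.67887,\qquad\omega_H=2.08233 .\tag{4}
$$

Let $l_i,h_i,g_i$ be the components of state $i$ along $L,H,G$, so that $g_i^2$ is its glue content. The five-vectors $l,h,g$ are orthonormal, and Eq. (4) says that

$$
\begin{gathered}
\sum_i\lambda_il_i^2=\omega_L,\qquad\sum_i\lambda_ih_i^2=\omega_H,\qquad\sum_i\lambda_ig_i^2=m_G^2,\\
\sum_i\lambda_il_ih_i=\sum_i\lambda_ig_il_i=\sum_i\lambda_ig_ih_i=0 .
\end{gathered}\tag{5}
$$

Next consider the decays. The $A$ term of Eq. (1) equals $2A\,{\rm Tr}(N\partial_\mu\phi\partial_\mu\phi)$ plus terms containing ${\rm Tr}N$ or ${\rm Tr}\,\partial_\mu\phi$ [9]. Hence $F_8$ has $\gamma_{KK}=-\gamma_{\pi\pi}=2A/\sqrt3$, and the same holds for $F_8'$ with $A'$. Each of the three flavor singlets couples to pions and kaons through $\partial\pi\cdot\partial\pi+2\,\partial\bar K\partial K$, so it has $\gamma_{KK}=2\gamma_{\pi\pi}$. The singlets therefore cancel in the combination

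$$
\xi_i\equiv\frac{\gamma^i_{KK}-2\gamma^i_{\pi\pi}}{2\sqrt3}=A_Ll_i+A_Hh_i ,\tag{6}
$$

where $A_L=A\cos\psi-A'\sin\psi=2.6274$ and $A_H=A\sin\psi+A'\cos\psi=-2.4227$.

### B. The basic inequality

Choose numbers $s,t,\mu$ with

$$
s\le\lambda_1,\qquad\lambda_3\le t<\lambda_4,\qquad s<\omega_L<t<\omega_H<\mu ,
$$

and define

$$
w(z)=\frac{\mu-z}{(z-s)(z-t)},\qquad \Delta=\frac{A_H^2}{w(\omega_H)}+\frac{A_L^2}{w(\omega_L)} .\tag{7}
$$

We show that if $\Delta>0$ and $m_G^2>t$, then

$$
\boxed{\;g_4^2\,w(m_G^2)\ \ge\ w(\lambda_4)-\frac{\xi_4^2}{\Delta}\;}\tag{8}
$$

Put $y=(l_4,h_4,g_4)^T$ and $R(z)=y^T(\Omega-z)^{-1}y$. The proof has three steps.

(a) The matrix ${\bf M}^2-s-(\lambda_4-s)e_4e_4^T$ is positive semidefinite. So is its block $\Omega-s-(\lambda_4-s)yy^T$. Evaluating this block on the vector $(\Omega-s)^{-1}y$ gives $R(s)-(\lambda_4-s)R(s)^2\ge0$. Hence

$$
R(s)\le\frac1{\lambda_4-s}.\tag{9}
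$$

(b) The matrix ${\bf M}^2-t-(\lambda_4-t)e_4e_4^T$ has exactly one positive eigenvalue, $\lambda_5-t$. Its $(L,H,G)$ block therefore has at most one. That block is the end point $\tau=1$ of the family

$$
Q_\tau=\Omega-t-\tau(\lambda_4-t)yy^T,\qquad\det Q_\tau=\det(\Omega-t)\,[1-\tau(\lambda_4-t)R(t)] .
$$

The starting point $Q_0$ is nonsingular and has two positive eigenvalues. So the determinant must vanish for some $0<\tau\le1$, which requires

$$
R(t)\ge\frac1{\lambda_4-t}.\tag{10}
$$

(c) We have the identity

$$
(t-s)\,w(z)=\frac{\mu-t}{z-t}-\frac{\mu-s}{z-s}.
$$

Multiplying Eq. (10) by $\mu-t$ and subtracting $\mu-s$ times Eq. (9) therefore gives

$$
g_4^2\,w(m_G^2)+\alpha h_4^2-\beta l_4^2\ge w(\lambda_4),
$$

where $\alpha=w(\omega_H)>0$ and $\beta=-w(\omega_L)>0$. By Eq. (6),

$$
\xi_4^2-\Delta\,(\alpha h_4^2-\beta l_4^2)=\left(A_Hl_4\sqrt{\beta/\alpha}+A_Lh_4\sqrt{\alpha/\beta}\right)^2\ge0 .
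$$

Thus $\alpha h_4^2-\beta l_4^2\le\xi_4^2/\Delta$, and Eq. (8) follows.

If $m_G^2\ge\mu$, the left side of Eq. (8) is not positive. For $\Delta>0$ we therefore have the test

$$
w(\lambda_4)\,\Delta>\xi_4^2\quad\Longrightarrow\quad m_G^2<\mu .\tag{11}
$$

The physical reason is simple. The heavy octet, at $\sqrt{\omega_H}=1.443$ GeV, lies above $f_0(1370)$, so part of it must sit in $f_0(1500)$ or $f_0(1710)$. A heavy glueball takes up $f_0(1710)$ and pushes the octet into $f_0(1500)$. That state then becomes too broad.

## IV. RESULTS FOR THE REFERENCE INPUTS

Our reference inputs are the target masses in Table I of Ref. [12],

$$
0.40\le m_1\le0.55,\quad0.97\le m_2\le1.01,\quad m_3=1.312,\quad m_4=1.502,\quad m_5=1.727,\tag{12}
$$

and the upper ends of two widths in that table, $\Gamma^4_{\pi\pi}\le43.2$ MeV and $\Gamma^4_{KK}\le11.2$ MeV. As shown in Appendix B, these give

$$
|\xi_4|\le0.90\tag{13}
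$$

for either relative sign of $\gamma^4_{\pi\pi}$ and $\gamma^4_{KK}$. If the signs are equal, the measured ranges give $|\xi_4|\le0.27$. No sign is assumed unless we say so.

We set $s=0.16$ and $t=\lambda_3$, so that

$$
w(\lambda_4)=\frac{\mu-2.2560}{1.12065},\qquad\Delta=\frac{4.0732}{\mu-2.08233}-\frac{3.7341}{\mu-0.67887}.\tag{14}
$$

### A. Upper bound on the glueball mass

At $\mu=2.32$ we find $w(\lambda_4)\Delta=0.0571\times14.86>0.84$, while $\xi_4^2\le0.81$. By the test (11), **every parameter point satisfying Eqs. (12) and (13) has**

$$
m_G<1.524\ {\rm GeV}.\tag{15}
$$

Appendix A gives a point of the Lagrangian (1) that satisfies these conditions and has $m_G=1.512$ GeV. The bound is thus within 13 MeV of the best possible one.

### B. The glue content of $f_0(1710)$

Let $\varepsilon=g_1^2+g_2^2$ be the glue content of the two light states. We show that **every point satisfying Eqs. (12) and (13) has**

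$$
g_5^2<0.49\qquad\text{and}\qquad g_5^2\le0.20+0.89\,\varepsilon .\tag{16}
$$

First we bound $X=m_G^2-\lambda_3$ in terms of $g_4^2$. At $\mu=3$, Eq. (14) gives $w(\lambda_4)=0.6639$ and $\Delta=2.830$, so the right side of Eq. (8) exceeds 0.377. For $X>0$ it follows that

$$
g_4^2\ge k(X)\equiv\frac{0.377\,X(X+1.561)}{1.279-X}.
$$

The function $k$ is convex on $0\le X<1.279$, so it lies above its tangents. We have $(k,k')=(0.4987,1.8796)$ at $X=0.5$ and $(0.0531,0.6082)$ at $X=0.1$. These two tangents give

$$
X\le0.235+0.533\,g_4^2,\qquad X\le0.013+1.65\,g_4^2 .\tag{17}
$$

Both inequalities hold trivially for $X\le0$.

Second, we limit the part of $\varepsilon$ that can lie in $f_0(500)$. Orthonormality and Eq. (5) imply

$$
\sum_i(\lambda_i-\lambda_4)g_il_i=0,\qquad(\omega_L-\lambda_1)l_1^2=\sum_{i\ge2}(\lambda_i-\omega_L)l_i^2 .
$$

All coefficients in the second relation are positive, so $l_1\ne0$. Isolate the term $i=1$ in the first relation and apply the Cauchy–Schwarz inequality with weights $\lambda_i-\omega_L$. After division by $(\omega_L-\lambda_1)l_1^2$ this gives

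$$
\frac{(\lambda_4-\lambda_1)^2}{\omega_L-\lambda_1}\,g_1^2\le\sum_{i\ge2}\frac{(\lambda_i-\lambda_4)^2}{\lambda_i-\omega_L}\,g_i^2 .
$$

Over the ranges (12), the coefficient on the left is smallest at $m_1=0.40$, and that of $g_2^2$ is largest at $m_2=0.97$. Therefore

$$
8.46\,g_1^2\le6.61\,g_2^2+0.28\,(1-\varepsilon),
$$

and so $g_1^2\le0.42\,\varepsilon+0.019$.

Finally, Eq. (5) gives $X=\sum_i(\lambda_i-\lambda_3)g_i^2$. Since $\lambda_3-\lambda_1\le1.562$ and $\lambda_3-\lambda_2\le0.781$,

$$
1.261\,g_5^2\le X-0.534\,g_4^2+0.781\,(\varepsilon+g_1^2)\le X-0.534\,g_4^2+1.11\,\varepsilon+0.015 .\tag{18}
$$

Inserting the first inequality of (17) gives $1.261\,g_5^2\le0.25+1.11\,\varepsilon$. Inserting the second, and using $g_4^2+\varepsilon\le1-g_5^2$, gives $2.377\,g_5^2\le1.144$. This proves Eq. (16).

Now let $S=g_4^2+g_5^2$ be the share held by the two glueball candidates. Since $\varepsilon\le1-S$, Eq. (16) implies

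$$
g_4^2\ge1.89\,S-1.09,\qquad\text{and hence}\qquad g_4^2>g_5^2\quad\text{whenever }S\ge0.79 .\tag{19}
$$

The same ordering follows from $S\ge0.75$ and $\varepsilon\le0.19$. The averages tabulated in Ref. [12] have $S=0.85$, $0.87$ and $0.90$. For such shares, Eq. (19) gives $f_0(1500)$ more than half of all the glue.

For equal signs take $\mu=6$, where $w(\lambda_4)=3.341$ and $\Delta=0.338$. Then $k(X)$ is replaced by $3.12X(X+1.561)/(4.279-X)$. Its tangent at $X=0.33$ gives $X\le0.068+0.533\,g_4^2$, and Eq. (18) yields

$$
g_5^2\le0.07+0.89\,\varepsilon\qquad\text{(equal signs)}.\tag{20}
$$

### C. Imposing a constraint on the light states

For a lower bound on $m_G$ we must keep the glue out of the three lighter states. For $f_0(1370)$ we use the condition

$$
|\xi_3|\ge1.8 .\tag{21}
$$

Appendix B derives it from the $\pi\pi$ and $K\bar K$ data on the heavy states in Table I of Ref. [12]. For the two light states we assume $\varepsilon\le0.01$. This is a strict form of the common expectation that they contain little glue, and it is well below the averages of 6–11% tabulated in Ref. [12]. Appendix A shows that some assumption on $\varepsilon$ is necessary, at least in the extended model.

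We show that **every point satisfying Eqs. (12), (13) and (21) with $\varepsilon\le0.01$ has**

$$
g_4^2>0.51,\qquad g_5^2<0.21,\qquad1.43<m_G<1.53\ {\rm GeV}.\tag{22}
$$

Put $n_i=\lambda_5-\lambda_i$, so that $0\le n_i\le2.823$. Equations (5) and (6) give

$$
\sum_in_ig_i\xi_i=0,\qquad\sum_in_i\xi_i^2=A_L^2(\lambda_5-\omega_L)+A_H^2(\lambda_5-\omega_H)=21.187 .
$$

By the second relation and Eq. (21),

$$
n_1^2\xi_1^2+n_2^2\xi_2^2\le2.823\,(21.187-1.261\times3.24)<6.95^2 .
$$

The first relation then gives $1.261\,|g_3\xi_3|\le0.727\,|g_4\xi_4|+6.95\sqrt\varepsilon$. Thus, for any $\varepsilon$,

$$
|g_3|\le0.29\,|g_4|+3.07\sqrt\varepsilon .\tag{23}
$$

Now let $\varepsilon\le0.01$. Equation (16) gives $g_5^2<0.209$, so $g_3^2+g_4^2>0.781$. If $g_4^2\le0.51$, Eq. (23) would give $g_3^2<0.265$ and a sum below 0.775. Hence $g_4^2>0.51$.

Equation (23) and $g_4^2\le1-g_3^2$ also exclude $|g_3|\ge0.55$. Therefore

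$$
m_G^2\ge\lambda_4-0.535\,g_3^2-2.097\,\varepsilon>2.07 .
$$

Together with Eq. (15), this proves Eq. (22).

For equal signs the coefficient 0.29 in Eq. (23) becomes 0.087, so $g_3^2<0.156$. Using Eq. (20), and the test (11) at $\mu=2.28$, we obtain $g_4^2>0.75$ and $1.46<m_G<1.51$ GeV.

## V. SENSITIVITY TO THE EXPERIMENTAL INPUTS

The test (11) does not involve $m_2$ or $m_5$. It needs only a lower limit on $m_1$ and upper limits on $m_3$, $m_4$ and $|\xi_4|$, because $w$ decreases on $t<z<\mu$. Table I applies it to several sets of limits.

**TABLE I.** Upper bounds on $m_G$ for $m_1\ge0.40$ GeV and $m_4\ge1.497$ GeV. In each row the product $w(\lambda_4)\Delta$ exceeds the limit on $\xi_4^2$.

| Row | $m_3\le$ | $m_4\le$ | $\xi_4^2\le$ | $t$ | $\lambda_4$ used | $\mu$ | $w(\lambda_4)$ | $\Delta$ | $m_G<$ |
|---|---|---|---|---|---|---|---|---|---|
| 1 | 1.315 | 1.511 | 0.81 | 1.73 | 2.284 | 2.37 | 0.0731 | 11.59 | 1.54 |
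| 2 | 1.315 | 1.511 | 0.81 | 1.73 | 2.284 | 2.43 | 0.1241 | 6.90 | 1.56 |
| 3 | 1.35 | 1.511 | 0.81 | 1.8225 | 2.284 | 2.43 | 0.1489 | 6.09 | 1.56 |
| 4 | 1.37 | 1.511 | 0.81 | 1.877 | 2.284 | 2.56 | 0.3193 | 2.569 | 1.60 |
| 5 | 1.40 | 1.511 | 0.073 | 1.96 | 2.284 | 2.31 | 0.0378 | 3.25 | 1.52 |
| 6 | 1.315 | 1.522 | 1 | 1.73 | 2.317 | 2.49 | 0.1366 | 7.67 | 1.58 |
| 7 | 1.315 | 1.547 | 1 | 1.73 | 2.394 | 2.80 | 0.2737 | 3.76 | 1.68 |

Row 1 covers the target values of all three simulations of Ref. [12]. Row 2 also lets $A$ and $A'$ vary independently over their errors, through $|A_H|\ge2.20$ and $|A_L|\le2.85$. Rows 3–5 allow a heavier $f_0(1370)$, with equal signs assumed in row 5. Rows 6 and 7 use the much wider 2024 values $m_4=1522\pm25$ MeV and $\Gamma^4_{\rm tot}=108\pm33$ MeV [18], at the central mass and at its upper limit.

The bound depends on the gap between $f_0(1370)$ and the heavy octet, so corrections to Eq. (4) matter. Suppose $\sqrt{\omega_H}$ is lowered to 1.40 GeV in row 1. For equal signs the test at $\mu=2.31$ still gives $m_G<1.52$ GeV, since $w(\lambda_4)\Delta=0.10$. For opposite signs we then obtain no bound.

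## VI. THE SCALAR GLUEBALL

Equation (15) is compatible with the estimate of Ref. [3] within its error, but lies well below the quenched value of Ref. [2]. Moreover, radiative $J/\psi$ decay produces $f_0(1710)$ much more strongly than $f_0(1500)$, which is often read as evidence that $f_0(1710)$ carries more glue [3, 5]. Equations (15) and (16) show that, at the reference inputs, no choice of the 14 parameters gives a glueball near 1.7 GeV or a mostly gluonic $f_0(1710)$. If either is established, the model or its inputs must change. Two possible changes to the model are the following.

(a) *Flavor-dependent glueball couplings.* In Eq. (1) the glueball has $\gamma^G_{KK}=2\gamma^G_{\pi\pi}$ identically. This factor reflects the normalization of the couplings and is not chiral suppression [19]. Suppose instead that $\xi_G=(\gamma^G_{KK}-2\gamma^G_{\pi\pi})/(2\sqrt3)$ is nonzero while Eq. (4) is kept. Then Eq. (8) holds with $\xi_4$ replaced by $\xi_4-\xi_Gg_4$.

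This tells us how large the effect must be. If $m_G\ge1.65$ GeV, Eq. (8) at $\mu=2.72$ requires $|\xi_4-\xi_Gg_4|>1.37$. Equation (5) gives $g_4^2\le(\lambda_5-m_G^2)/(\lambda_5-\lambda_4)<0.36$. With Eq. (13),

$$
m_G\ge1.65\ {\rm GeV}\quad\Longrightarrow\quad|\xi_G|>0.78\ {\rm GeV}^{-1}.\tag{24}
$$

This is about a third of the coupling $|A_H|$ of the heavy octet itself. Direct glueball-octet mixing, such as $G\,{\rm Tr}(N'{\cal M})$, changes Eq. (4) and is not covered by our bounds.

(b) *More isosinglets.* Step (b) of Sec. III B uses the fact that only one state of the model lies above $f_0(1500)$. The bounds do not apply to schemes with further heavy states, such as that of Ref. [7].

## VII. SUMMARY AND DISCUSSION

We have derived bounds on the glueball mass and on the glue contents in the two-nonet model. They hold at every parameter point that meets the stated conditions, so they do not depend on how the parameter space is sampled. Table II compares them with Ref. [12]. They do not contradict the averages found there, which were taken over points whose masses are generally away from the targets.

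**TABLE II.** Comparison at the reference inputs.

| Quantity | Ref. [12] (sampled) | Eqs. (12), (13) only | Also Eq. (21) and $\varepsilon\le0.01$ |
|---|---|---|---|
| $m_G$ (GeV) | 1.55–1.61; overall $1.58\pm0.18$ | $<1.524$ | 1.43–1.53 |
| Glue in $f_0(1710)$ | tabulated averages 9–44% | $<49\%$ | $<21\%$ |
| Main glue holder | undecided | $f_0(1500)$ if $S\ge0.79$ | $f_0(1500)$, with $>51\%$ |

Three limitations should be kept in mind. First, our interval is a bound within the model and does not include the 11% allowance for higher orders made in Ref. [12]. Corrections to the quark mass terms that involve a flavor singlet are fully covered, but those of Secs. V and VI are not. Second, the last column of Table II rests on an assumption about the light states. Third, we have not shown that any parameter point fits all 23 inputs of Ref. [12] within their individual errors. If one does, it obeys Eqs. (15), (16), (19) and (23).

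The measurements that would sharpen these bounds most are the masses of $f_0(1370)$ and $f_0(1500)$, and the relative sign of the $\pi\pi$ and $K\bar K$ couplings of $f_0(1500)$.

## APPENDIX A: SAMPLE POINTS

Suppose $l,h,g$ are orthonormal and satisfy Eq. (5). Work in the mass basis and put $u=\cos\psi\,l+\sin\psi\,h$ and $v=-\sin\psi\,l+\cos\psi\,h$. The vectors ${\bf M}^2u-ou-\gamma v$ and ${\bf M}^2v-\gamma u-o'v$ are orthogonal to $u$, $v$ and $g$. They are orthogonal to each other if

$$
\sum_i\lambda_i^2u_iv_i=\gamma(o+o')=1.6015 .\tag{A1}
$$

In that case take the singlets of $N$ and $N'$ along these two vectors. Each octet then mixes with no singlet except that of its own nonet, as Eq. (1) requires. The eight remaining matrix elements determine $c,d,c',d',m_G^2,\rho,e,f$ linearly. In the extended model Eq. (A1) is not needed.

*A point near the upper bound.* The vectors in Table III satisfy orthonormality, Eq. (5) and Eq. (A1) to $10^{-4}$, as substitution shows.

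**TABLE III.** A point of the Lagrangian (1).

| $i$ | 1 | 2 | 3 | 4 | 5 |
|---|---|---|---|---|---|
| $m_i$ | 0.420 | 1.000 | 1.312 | 1.502 | 1.727 |
| $l_i$ | 0.62723 | 0.77778 | 0.01500 | −0.01000 | −0.03623 |
| $h_i$ | −0.06013 | 0.06055 | 0.79335 | 0.35000 | 0.49073 |
| $g_i$ | 0.01190 | −0.00634 | −0.23359 | 0.93001 | −0.28343 |
| $\xi_i$ | 1.794 | 1.897 | −1.883 | −0.874 | −1.284 |

This point has $m_G=1.512$ GeV, $g_4^2=0.865$, $g_5^2=0.080$ and $\varepsilon=2\times10^{-4}$. It meets all the conditions of Eq. (22). Choosing $E$ so that $\gamma^4_{\pi\pi}=0.917$ gives $\Gamma^4_{\pi\pi}=40$ MeV and $\Gamma^4_{KK}=11$ MeV. It is not a global fit: for example, $|\xi_5|$ is somewhat above the limit found in Appendix B.

*A point meeting that limit too.* In the extended model let $l$ lie in the two light states, and take $h_i^2=(0,0,0.639,0.130,0.231)$. Let $g$ lie in the three heavy states, orthogonal to $h$ and ${\bf M}^2h$. Then $\varepsilon=0$ and $(|\xi_3|,|\xi_4|,|\xi_5|)=(1.94,0.87,1.16)$.

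*Points with a light glueball.* In the extended model couple $L$ and $H$ to one quark singlet of mass squared 2.103, with matrix elements 0.942 and 0.667. This $3\times3$ block has masses 0.40, 1.312 and 1.727 GeV, and gives $|\xi_3|=3.0$. Let the other two singlet directions decouple, with masses $m_2$ and $m_4$. Then $\xi_4=0$, and $G$ may be any unit combination of $e_2$ and $e_4$. So $m_G$ takes every value between $m_2$ and $m_4$.

## APPENDIX B: PHYSICAL QUANTITIES

We use Eq. (3) with $m_\pi=0.138$ and $m_K=0.496$ GeV. A width quoted in Ref. [12] as a branching fraction times a total width is allowed to range from the product of the lower ends to the product of the upper ends.

*$f_0(1500)$.* The ranges are $33.2\le\Gamma_{\pi\pi}\le43.2$ MeV and $7.7\le\Gamma_{KK}\le11.2$ MeV. For $1.499\le m_4\le1.511$ GeV they give

$$
0.82\le|\gamma^4_{\pi\pi}|\le0.952,\qquad0.98\le|\gamma^4_{KK}|\le1.21 .
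$$

Hence $|\xi_4|\le0.90$ in general, and $|\xi_4|\le0.27$ for equal signs. The values of Ref. [18] give $\Gamma_{\pi\pi}\le52$ MeV, $\Gamma_{KK}\le13.4$ MeV and $m_4\ge1.497$ GeV, so that $|\xi_4|<1$.

*$f_0(1710)$.* From $\Gamma_{KK}\le125$ MeV and $\Gamma_{\pi\pi}/\Gamma_{KK}\le0.23$ we get $|\gamma^5_{KK}|\le2.924$ and $|\gamma^5_{\pi\pi}|\le0.6236$. Hence $\xi_5^2\le1.45$.

*$f_0(1370)$.* Let $p(z)=(z-0.16)(z-1.021)$, which is not positive at $\lambda_1$ or $\lambda_2$. The zeroth and first moments of $\xi_i^2$ are fixed by orthonormality and Eq. (5). The second moment obeys

$$
\sum_i\lambda_i^2\xi_i^2\ge A_L^2\omega_L^2+A_H^2\omega_H^2,
$$

because the vector ${\bf M}^2(A_LL+A_HH)$ is at least as long as its projection on the octet plane. Therefore $\sum_ip(\lambda_i)\xi_i^2\ge A_L^2p(\omega_L)+A_H^2p(\omega_H)$, which gives

$$
1.094\,\xi_3^2+2.589\,\xi_4^2+5.537\,\xi_5^2\ge10.74 .\tag{B1}
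$$

With the limits above, $|\xi_3|>0.74$.

The inputs $\Gamma^3_{\pi\pi}\le86$ MeV, $\Gamma^3_{KK}\ge47.3$ MeV and $\Gamma^3_{\pi\pi}/\Gamma^3_{KK}\ge1.27$ give

$$
1.38\le|\gamma^3_{\pi\pi}|\le1.66,\qquad3.54\le|\gamma^3_{KK}|\le4.26 .
$$

Equal signs would give $|\xi_3|\le0.44$, which has just been excluded. The signs are therefore opposite, and $|\xi_3|\ge(3.54+2.76)/(2\sqrt3)>1.8$. This is Eq. (21).

The poorly known $f_0(1370)$ widths can also be avoided. If $\Gamma^5_{KK}$ is at most 79 MeV, its central value, then $\xi_5^2\le0.917$ and Eq. (B1) alone gives $|\xi_3|>1.8$.

## REFERENCES

[1] C. Chevalier and V. Mathieu, arXiv:2609.16790; J. J. Dudek, arXiv:2608.16784.

[2] C. J. Morningstar and M. J. Peardon, Phys. Rev. D **60**, 034509 (1999).

[3] L.-C. Gui, W. Sun, Y. Chen, M. Gong, G. Li and Z. Liu, arXiv:2607.17294.

[4] C. Amsler and F. E. Close, Phys. Rev. D **53**, 295 (1996); F. E. Close and A. Kirk, arXiv:hep-ph/0103173.

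[5] H.-Y. Cheng, C.-K. Chua and K.-F. Liu, Phys. Rev. D **74**, 094005 (2006); arXiv:1503.06827.

[6] S. Janowski, F. Giacosa and D. H. Rischke, Phys. Rev. D **90**, 114005 (2014).

[7] E. Klempt and A. V. Sarantsev, arXiv:2112.04348.

[8] R. L. Jaffe, Phys. Rev. D **15**, 267 (1977).

[9] D. Black, A. H. Fariborz and J. Schechter, Phys. Rev. D **61**, 074001 (2000), arXiv:hep-ph/9907516.

[10] A. H. Fariborz, arXiv:hep-ph/0302133.

[11] A. H. Fariborz, Phys. Rev. D **74**, 054030 (2006), arXiv:hep-ph/0607105.

[12] A. H. Fariborz, A. Azizi and A. Asrar, Phys. Rev. D **92**, 113003 (2015), arXiv:1511.02449.

[13] *Spinless glueballs in generalized linear sigma model*, arXiv:2508.09474.

[14] L. Burakovsky and P. R. Page, arXiv:hep-ph/9807400.

[15] M. Majewski, arXiv:hep-ph/0509008.

[16] S. B. Gerasimov, arXiv:hep-ph/0311080.

[17] R. A. Horn and C. R. Johnson, *Matrix Analysis*, 2nd ed. (Cambridge University Press, 2013), Ch. 4.

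[18] S. Navas *et al.* (Particle Data Group), Phys. Rev. D **110**, 030001 (2024); values as quoted in Ref. [3].

[19] M. S. Chanowitz, Phys. Rev. Lett. **95**, 172001 (2005).
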